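# Collisional damping of finite-amplitude oscillations of a trapped Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quadrupole-type oscillations of a degenerate, harmonically trapped Fermi gas without linearizing the collision integral and without an ansatz for the distribution function. The root mean square displacement $A$ of the Fermi level and the temperature $T$ are small compared with the Fermi energy, but their ratio is arbitrary. For the kinetic equation that governs this regime when collisions are rare, we prove that the oscillation always decays exponentially, even if $T=0$. We find the initial and the long-time damping rates in closed form. For the quadrupole mode they are proportional to $\pi^2T^2+81A^2/35$ and to $\pi^2T^2+3A^2$. The known $T^2$ law is the initial rate in the limit $A\ll T$.

## I. Introduction

The damping of collective oscillations is a standard probe of Pauli blocking in trapped gases. Using the method of averages [1], Vichi [2] obtained the quadrupole relaxation time $\tau_Q$ of a two-component Fermi gas. At low temperature his result reads, with $\hbar=k_B=1$,

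$$\frac1{\tau_Q}=\frac{8}{15}\,\kappa\,\pi^2T^2,\qquad \kappa=\frac{4ma^2}{\pi},\tag{1}$$

where $m$ is the atomic mass and $a$ the scattering length. The theory has since been extended to resonant scattering [3,4] and to fourth-order moments, which were tested against simulations [5,6]. For uniform systems the linearized equation has been treated with the full collision operator [7–10].

Linearization requires the displacement $A$ of the Fermi level to be small compared with $T$, and not merely with the Fermi energy $E_F$. At any fixed amplitude it therefore fails as $T\to0$. A strong amplitude dependence has indeed been observed in the damping of spin excitations [11]. Here we determine the damping for every value of $A/T$.

It is known that a deformed Fermi surface allows collisions at $T=0$. Bertsch [12] computed their rate in uniform nuclear matter and noted that, at fixed internal energy, the damping hardly depends on temperature. For atomic gases, Gupta *et al.* [13] found a relaxation term cubic in the deformation, and Jackson *et al.* [14] added the heating in a study of free expansion. These are the closest earlier results. They evaluate the collision integral on a distribution of prescribed shape. No small parameter makes this shape persist, because the energy profile and the deformation relax on the same time scale. Related mathematical work concerns the relaxation of a uniform gas [15] and hydrodynamic limits near the ground state [16]. We know of no earlier solution of the nonlinear damping problem in a trap.

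Section II derives the kinetic equation and the initial damping rate. Section III finds the slowest relaxation rate compatible with the symmetry of the oscillation. Section IV states the main result, which is that this rate, taken at the final temperature, governs the nonlinear decay. Conclusions follow in Section V, and the appendices contain the remaining proofs.

## II. Kinetic equation and initial damping rate

We use the model of Ref. [2]: two equally populated spin states moving in phase, cross section $4\pi a^2$, and no mean field. The semiclassical description requires $\max(T,A)$ to be large compared with the trap frequencies.

We measure each coordinate in units of its Thomas–Fermi radius, and momenta in units of $\sqrt{2mE_F}$. The Fermi surface is then the unit sphere $S^5$ of points $\zeta=\mathbf r+i\mathbf p$. An overbar denotes the average over this sphere. Nearby states are labelled by $\zeta$ and by their energy $x$ relative to $E_F$.

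In a spherical trap the free motion is $U_\theta\zeta=e^{-i\theta}\zeta$. In an axial trap with irrational $\omega_z/\omega_\perp$, the radial and axial components acquire independent phases. In both cases we call $\mathbb T$ the closure of the free motion. This group contains every $U_\theta$.

A short pulse of a quadratic potential gives the kick $\mathbf p\to\mathbf p+(A/E_F)S\mathbf r$. Here $S$ is real and symmetric, with $\operatorname{tr}S^2=12$. For $A,T\ll E_F$ the kick produces

$$f(\zeta,x,0)=\frac1{e^{(x-Aq(\zeta))/T}+1},\qquad q=2\,\mathbf r\cdot S\mathbf p,\qquad \overline{q^2}=1. \tag{2}$$

Let $\beta=\operatorname{tr}S_0^2/\operatorname{tr}S^2$, where $S_0$ is the traceless part of $S$. We treat four oscillations:

- (a) the quadrupole mode of a spherical trap, with $\operatorname{tr}S=0$ and $\beta=1$;
- (b) the $m_z=2$ mode of an axial trap, with $S\propto\mathrm{diag}(1,-1,0)$ and $\beta=1$;
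- (c) the axial $m_z=0$ mode, with $S\propto\mathrm{diag}(0,0,1)$ and $\beta=2/3$;
- (d) the radial $m_z=0$ mode, with $S\propto\mathrm{diag}(1,1,0)$ and $\beta=1/3$.

In physical units the collision integral has the measure

$$2\pi\Big(\frac{4\pi a}m\Big)^2\frac{d^3p_2\,d^3p_3\,d^3p_4}{(2\pi)^6}\,\delta^3(\Delta\mathbf p)\,\delta(\Delta x),$$

where $\Delta u=u_1+u_2-u_3-u_4$. Near the local Fermi momentum $p_F$ we put $d^3p=mp_F\,dx\,d\Omega$ and $\delta^3(\Delta\mathbf p)=p_F^{-3}\delta^3(\Delta\hat{\mathbf p})$ [17]. The powers of $p_F$ cancel and the angular integral equals $8\pi^2$. The prefactor is therefore the constant $\kappa$ of Eq. (1), everywhere in the cloud.

As $T,A\to0$ at fixed trap and scattering length, collisions become slow compared with the free motion. We pass to the frame that follows the free motion and average over $\mathbb T$:

$$\partial_tf_1=\kappa\Big\langle\int dx_2dx_3dx_4\,\delta(\Delta x)\,(F'-F)\Big\rangle_1, \tag{3}$$

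$$F=f_1f_2(1-f_3)(1-f_4),\qquad F'=(1-f_1)(1-f_2)f_3f_4 .$$

The bracket $\langle\cdot\rangle$ averages over $\zeta_j=U(\mathbf r+ip\,\hat{\mathbf p}_j)$. The point $\mathbf r+ip\,\hat{\mathbf p}_1$ is uniform on $S^5$, the four directions have weight $\delta^3(\Delta\hat{\mathbf p})$, and $U$ is uniform on $\mathbb T$. In $\langle\cdot\rangle_1$ the point $\zeta_1$ is held fixed.

The Fermi-surface expansion and the averaging are the usual leading-order approximations, and we do not estimate their remainders. All the results below are exact statements about Eq. (3).

A function $f$ that decreases in $x$ from 1 to 0 can be written as $f(\zeta,x)=\mathrm{Prob}(X_\zeta>x)$, where $X_\zeta$ is a random Fermi level. Appendix B shows that this form is preserved in time. For given $\zeta_j$, take the $X_j$ independent and put $Y=X_3+X_4-X_2$. The energy integrals in Eq. (3) are then areas of triangles, and

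$$\partial_tf=\frac\kappa2\big\langle\mathbb E\,(Y-x)_+^2-f\,\mathbb E\,(Y-x)^2\big\rangle_1 . \tag{4}$$

For a test function $\varphi$ this gives

$$\partial_t\,\mathbb E\varphi(X_1)=\frac\kappa2\Big\langle\mathbb E\int_{X_1}^{Y}\varphi'(x)(Y-x)^2dx\Big\rangle_1 . \tag{5}$$

Write $\mu_n(\zeta)=\mathbb EX_\zeta^n$. The first two moments obey

$$\dot\mu_1=-\frac\kappa6\langle\mathbb E(\Delta X)^3\rangle_1,\qquad \dot\mu_2=\frac\kappa{12}\langle\mathbb E[(\Delta X)^4-4X_1(\Delta X)^3]\rangle_1 .$$

Symmetrizing over the four particles shows that the energy $\overline{\mu_2}$ is conserved. A Fermi function has variance $\pi^2T^2/3$. The equilibrium $f_\infty=(e^{x/T_\infty}+1)^{-1}$ with the same energy as (2) thus has

$$\pi^2T_\infty^2=\pi^2T^2+3A^2. \tag{6}$$

Equation (3) is invariant under $X\to-X$. It is also invariant under the group generated by $\mathbb T$, the rotations that preserve the trap, and the reflection $\sigma:\mathbf p\to-\mathbf p$. By uniqueness, for every $g$ in this group and at all times,

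$$q\circ g=\pm q\quad\Longrightarrow\quad X_{g\zeta}\text{ has the law of }\pm X_\zeta . \tag{7}$$

Both $U_{\pi/2}$ and $\sigma$ give the minus sign. It follows that the measured change of $\mathbf r\cdot S\mathbf r$ is proportional to $Q(t)\sin2\omega t$, where $\omega$ is the relevant trap frequency. The envelope $Q$ satisfies

$$Q=\overline{q\mu_1},\qquad Q(0)=A,\qquad \dot Q=-\frac\kappa{24}\langle\Delta q\;\mathbb E(\Delta X)^3\rangle . \tag{8}$$

At $t=0$ one has $\mathbb E(\Delta X)^3=A^3(\Delta q)^3+4\pi^2T^2A\,\Delta q$. Appendix A gives

$$\langle(\Delta q)^2\rangle=\tfrac45\beta,\qquad\langle(\Delta q)^4\rangle=\tfrac{1296}{175}\beta^2. \tag{9}$$

The initial damping rate is therefore

$$\Gamma_0=-\frac{\dot Q(0)}{Q(0)}=\frac{2\beta\kappa}{15}\Big(\pi^2T^2+\frac{81}{35}\beta A^2\Big). \tag{10}$$

For $A\to0$ this equals $\beta/(4\tau_Q)$, in agreement with the collisionless limit of the dispersion law of Ref. [2].

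## III. Relaxation rates close to equilibrium

In this section and in Appendix B we use units in which $\kappa=\pi T_\infty=1$.

Define the angular operators $P_j$ by $P_j\phi(\zeta_1)=\langle\phi(\zeta_j)\rangle_1$, so that $P_4=P_3$. Before the average over $\mathbb T$, the operators $P_3$ and $P_2$ multiply the $l$th spherical harmonic of $\hat{\mathbf p}$ by $1/(2l+1)$ and $(-1)^l/(2l+1)$, respectively (Appendix A).

Put $\delta=f-f_\infty$. In equilibrium $\mathbb E(u+X_4-X_2)_+=u/(1-e^{-\pi u})$, so the linearization of Eq. (4) is

$$\mathcal L\delta=-\nu_\infty\delta+\int dy\,K(x,y)\,[2P_3\delta(y)-P_2\delta(-y)], \tag{11}$$

$$\nu_\infty=\frac{1+x^2}2,\qquad K(x,y)=\frac{(y-x)\cosh(\pi y/2)}{2\sinh[\pi(y-x)/2]\cosh(\pi x/2)} .$$

Let $\mathcal H$ be the Hilbert space defined by $\cosh(\pi x/2)\,\delta\in L^2(d\zeta\,dx)$. As in Refs. [7,8], we Fourier transform $\cosh(\pi x/2)\,\delta$ in $x$. This turns $-\mathcal L$ into the Pöschl–Teller operator

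$$\tfrac12(1-\partial_k^2)-\Lambda_\pm\operatorname{sech}^2k,\qquad\Lambda_\pm=2P_3\mp P_2 . \tag{12}$$

The upper sign applies to functions even in $x$, and the lower sign to odd ones.

For an eigenvalue $\lambda=s(s+1)/2$ of $\Lambda_\pm$ with $s>0$, the bound states have energies $[1-(s-n)^2]/2$ and parity $(-1)^n$, with integer $0\le n<s$. The continuum starts at $1/2$, and there is no bound state for $\lambda\le0$. We must therefore find the largest $\lambda$ allowed by (7).

The operators $\Lambda_\pm$ are averages of orthogonal maps of $S^5$, so they preserve the degree of a hyperspherical harmonic. They also preserve the index $M$ defined by $\phi\circ U_\theta=e^{iM\theta}\phi$. Condition (7) with $g=U_{\pi/2}$ requires $M\equiv2\pmod4$ in the even sector and $M\equiv0\pmod4$ in the odd sector. The degree is then an even number $2j$.

Since $\mathbb T$ preserves $j$ and $M$, it suffices to bound the quadratic form before averaging. For a normalized $\phi$ this form is $\sum_lb_l\lambda_l^\pm$. Here $b_l$ is the weight of the $l$th harmonic of $\hat{\mathbf p}$ in $\phi$, and

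$$\lambda_l^\pm=\frac{2\mp(-1)^l}{2l+1}.$$

The form is rotation invariant, so we may give $\phi$ a definite total angular momentum $L$. We use three facts.

1. If $M\ne0$, then $\phi\circ\sigma$ has index $-M$ and is orthogonal to $\phi$. The even and the odd values of $l$ therefore each carry weight $1/2$.

2. If $L>0$, the $l=0$ part of $\phi$ is a function of $\mathbf r$ alone, and by parity it vanishes unless $L$ is even. The map $U_{\pi/2}$ turns it into a function of $\mathbf p$ with $l=L$, while $\phi\circ U_{\pi/2}=\pm\phi$. The Cauchy–Schwarz inequality gives $b_L\ge b_0$. Hence $b_0\le1/2$, and $b_0\le1/4$ if $M\neq0$.

3. If $L=0$, the only harmonic with $l=0$ is $e_j=\sin[(j+1)\chi]/\sin\chi$, where $\cos\chi=r^2-p^2$. The $l=0$ part of $e_j\circ U_\theta$ is a multiple of $e_j$. Evaluating it at $\mathbf p=0$ gives the factor $\sin[2(j+1)\theta]/[(j+1)\sin2\theta]$. Thus $e_j$ has weight $1/(j+1)$ on each of $M=-2j,-2j+4,\dots,2j$, and none elsewhere. Hence $b_0\le1/4$ in the even sector if $j>1$, and $b_0\le1/3$ in the odd sector if $j>0$.

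Together these facts give

$$\lambda^+\le b_0+\tfrac15\big(\tfrac12-b_0\big)+\tfrac12\le\tfrac45\quad(j>1),$$

$$\lambda^-\le3b_0+\tfrac35(1-b_0)\le\tfrac95\quad(j>0). \tag{13}$$

In the even sector there remain the functions $\zeta\cdot S'\zeta$ and their conjugates. For traceless $S'$ one has $(b_0,b_1,b_2)=(\frac14,\frac12,\frac14)$, which gives $4/5$. For $S'\propto1$ the value is $1$.

In case (b), condition (7) allows only traceless $S'$ in the $xy$ plane. In cases (c) and (d) it allows only $S'\propto S$. In case (a) the function $\zeta\cdot\zeta$ is the undamped monopole. Its amplitude is conserved by Eq. (3), because $\Delta(\zeta\cdot\zeta)=0$, and it vanishes initially. With the monopole removed, the largest eigenvalue is in every case

$$\lambda_Q=1-\beta/5,$$

and $q$ is an eigenfunction.

In the odd sector, $\lambda^-\le9/5$ gives $s<3/2$ and rates above $3/8$. The constant function has $\lambda^-=3$ and contributes only the energy zero mode and the continuum. The monopole likewise contributes only a zero mode and the continuum.

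Once the conserved quantities are fixed, the spectrum of $-\mathcal L$ therefore begins exactly at the ground state for $\lambda_Q$. In physical units this rate is

$$\boxed{\;\Gamma_\infty=\frac\kappa4\Big(\sqrt{9-\tfrac85\beta}-3+\tfrac45\beta\Big)\big(\pi^2T^2+3A^2\big).\;} \tag{14}$$

The bound covers all degrees. This is needed because the nonlinear terms generate harmonics of arbitrarily high degree.

## IV. Oscillations of finite amplitude

When $A\gtrsim T$ the initial state is far from $f_\infty$, so the spectrum alone does not determine the decay. Appendix B proves that it nevertheless gives the correct rate.

**Theorem.** *Consider one of the oscillations (a)–(d), with any $A>0$ and $T\ge0$. Equations (2) and (3) have a global solution. It is unique among solutions that decrease in $x$ and whose moments are bounded in $\zeta$, locally uniformly in time. Moreover:*

*(i) There is a constant $C$, independent of $A$ and $T$, such that for all $t\ge0$*

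$$\overline{\int|f-f_\infty|\,dx}+|Q(t)|\le CA\,e^{-\Gamma_\infty t},\qquad|\dot Q(t)|\le CA\,\Gamma_\infty .$$

*(ii) The limit $Z=\lim_{t\to\infty}e^{\Gamma_\infty t}Q(t)/A$ exists. It is a real analytic function of $A/T$ on $[0,\infty)$, with $Z(0)>0$. For $T>0$, the rate $\Gamma_\infty$ is therefore the exact decay rate, except possibly at isolated values of $A/T$.*

By (i), the time at which $Q$ first falls to $A/2$ lies between two fixed multiples of $1/\Gamma_\infty$. This holds for every amplitude and includes $T=0$.

Equations (10) and (14) give the following values.

| Mode | $\Gamma_0/\kappa$ | $\Gamma_\infty/\kappa$ |
|---|---|---|
| (a), (b) | $0.1333\,\pi^2T^2+0.3086\,A^2$ | $0.1301\,\pi^2T^2+0.3902\,A^2$ |
| (c) | $0.0889\,\pi^2T^2+0.1371\,A^2$ | $0.0875\,\pi^2T^2+0.2625\,A^2$ |
| (d) | $0.0444\,\pi^2T^2+0.0343\,A^2$ | $0.0441\,\pi^2T^2+0.1323\,A^2$ |

For $A\ll T$ the long-time rate lies below the prediction of Ref. [2], by less than 2.5%. For $A\gg T$ that prediction misses the leading term, and $\Gamma_\infty$ exceeds $\Gamma_0$. At $T=0$ the ratio $\Gamma_\infty/\Gamma_0$ is $1.26$, $1.91$ and $3.86$ for the three rows. A purely cubic law $\dot Q\propto-Q^3$ would give a $t^{-1/2}$ tail, which the theorem excludes.

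The rate $\Gamma_\infty$ depends on $T$ and $A$ only through the total energy. At long times Bertsch's approximate observation [12] thus becomes exact.

As an example, take the $m_z=0$ quadrupole mode of a spherical trap, and let $\alpha$ be the initial relative amplitude of the axial radius. Then $A^2=\alpha^2E_F^2/2$. The low-temperature function $F_Q=8\pi^2(T/T_F)^2$ of Ref. [2] is replaced in the long-time rate by

$$F_Q\;\longrightarrow\;\frac{15}8\Big(\sqrt{\tfrac{37}5}-\tfrac{11}5\Big)\Big[8\pi^2\Big(\frac T{T_F}\Big)^2+12\,\alpha^2\Big].$$

For $\alpha=0.2$ the amplitude term dominates below $T\simeq0.08\,T_F$.

## V. Conclusions

For a degenerate trapped Fermi gas in the nearly collisionless regime, we have obtained the damping at any ratio of amplitude to temperature. Pauli blocking does not protect an oscillation of finite amplitude. Its energy heats the gas, and it dies out exponentially with the explicit rate (14) as a guaranteed, and generically exact, exponent.

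We have not shown that $Z\ne0$ at every amplitude, in particular at $T=0$. Where $Z$ vanishes, the decay is faster than $e^{-\Gamma_\infty t}$. The nonlinear crossover to hydrodynamics and the effect of the mean field remain open.

## Appendix A: Angular averages

The sum $\mathbf P$ of two independent unit vectors has density proportional to $1/P$. The constraint $\delta^3(\Delta\hat{\mathbf p})$ squares this density, so $c=|\hat{\mathbf p}_1+\hat{\mathbf p}_2|/2$ is uniform on $[0,1]$. The same holds for $|\hat{\mathbf p}_1-\hat{\mathbf p}_3|/2$. The integral over $c$ of the $l$th Legendre polynomial of $1-2c^2$ is $1/(2l+1)$, which gives the multipliers of Section III.

The vectors $\mathbf u=\hat{\mathbf p}_1-\hat{\mathbf p}_2$ and $\mathbf u'=\hat{\mathbf p}_3-\hat{\mathbf p}_4$ have length $2\sqrt{1-c^2}$ and form a uniformly distributed angle $\varphi$. Let $\mathbf e_\pm$ be the unit vectors along $\mathbf u\pm\mathbf u'$. They form a uniformly oriented orthonormal pair. If $\theta$ is the phase of the free motion, then up to a sign

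$$\Delta q=\tfrac12p^2\sin2\theta\,(\mathbf u\cdot S\mathbf u-\mathbf u'\cdot S\mathbf u')=4p^2(1-c^2)\sin2\theta\,\sin\varphi\;\mathbf e_+\!\cdot S_0\mathbf e_- .$$

The factors are independent, with the following moments.

| Factor | Second moment | Fourth moment |
|---|---|---|
| $p^2$ | $5/16$ | $21/128$ |
| $1-c^2$ | $8/15$ | $128/315$ |
| each sine | $1/2$ | $3/8$ |
| $\mathbf e_+\!\cdot S_0\mathbf e_-$ | $\operatorname{tr}S_0^2/10$ | $3(\operatorname{tr}S_0^2)^2/140$ |

For the last row, note that a traceless symmetric $3\times3$ matrix has only one quadratic and one quartic invariant. It is thus enough to take $S_0=\mathbf n\mathbf n-1/3$ with $\mathbf n$ a unit vector, for which $\langle n_1^2n_2^2\rangle=1/15$ and $\langle n_1^4n_2^4\rangle=1/105$. Multiplying the moments, with $\operatorname{tr}S_0^2=12\beta$, gives Eq. (9).

## Appendix B: Proof of the theorem

The proof adapts three standard tools of kinetic theory: Povzner's moment estimate [18], the $H$ theorem, and the operator splitting of Ref. [19].

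In our units $A\le1/\sqrt3$ and $\overline{\mu_2}=1/3$. We write $\Gamma$ for $\Gamma_\infty$, so that $\Gamma<1/4$. Constants do not depend on $A$ or $t$, and $\sup$ refers to $\zeta$ unless stated otherwise. We use

$$\mathcal P=\tfrac13(P_2+2P_3),\qquad|\delta|_n=\int(1+|x|)^n|\delta|\,dx,\qquad\|\delta\|=\int(1+x^4)|\delta|\,dx .$$

### 1. Mixing on the Fermi surface

**Lemma 1.** *There is an integer $k$ such that, for every $\eta>0$ and bounded $u\ge0$,*

$$\mathcal P^ku\le\eta\sup u+C_\eta\bar u,\qquad\overline{u\,\mathcal Pu}\le\eta\,\overline{u^2}+C_\eta\bar u^2 .$$

*Proof.* Let $g$ rotate $\mathbf p$ by a uniform angle about a uniform axis. Its law is absolutely continuous on $SO(3)$, and its average multiplies the $l$th harmonic by $1/(2l+1)$. Thus $P_3$ averages the maps $U^{-1}gU$, and $P_2$ averages $U^{-1}\sigma gU$.

Since $\sigma U\sigma=U^{-1}$, a product of $k$ such maps equals $g_1V_1g_2\cdots V_{k-1}g_k$, up to outer factors that do not depend on the $g_i$. The $V_i$ are independent and uniform on $\mathbb T$.

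Regard this product as a map of the $g_i$ into $SO(6)$, and choose $k$ and a point at which its rank is largest. Lengthening the word cannot enlarge the image of the differential. That image therefore contains the span of all conjugates of the momentum rotation algebra by the group generated by the $g$'s and $\mathbb T$.

In $\mathbb R^6=\mathbb R^3\otimes\mathbb R^2$, the conjugates by $U_\theta$ span $so(3)\otimes\mathrm{Sym}(2)$. The whole span is invariant under commutation with these elements, and their commutators supply $\mathrm{Sym}(3)\otimes so(2)$. The rank is thus $9+6=15$.

By analyticity the rank is full almost everywhere. Hence $\mathcal P^k$ is the convolution with an integrable density on $O(6)$. Splitting this density into a bounded part and a part of mass at most $\eta$ proves the first bound.

Such a convolution is compact on $L^2(S^5)$, and so is the self-adjoint operator $\mathcal P$. A sequence that is bounded in $L^2$ and tends to zero in $L^1$ tends weakly to zero. The second bound follows by contradiction. ∎

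**Lemma 2.** *Suppose that $\partial_tu+v\le C\,\mathcal Pv+B$, with $v\ge2\gamma u\ge0$ and constants $\gamma>0$, $B\ge0$. Suppose also that $\sup\int_0^tv\,ds<\infty$. Then*

$$\sup u(t)\le C'\Big[e^{-\gamma t}\sup u(0)+B+\int_0^te^{-\gamma(t-s)}\bar v\,ds\Big].$$

*Proof.* Put $V=\int_0^te^{-\gamma(t-s)}v\,ds$ and $b=e^{-\gamma t}\sup u(0)+B/\gamma$. Integration gives $u(t)+V/2\le b+C\,\mathcal PV$. Iterating $k$ times gives $V\le C_1b+(2C)^k\mathcal P^kV$. Lemma 1 with small $\eta$ yields $\sup V\le C_2(b+\bar V)$, and the claim follows. ∎

### 2. Existence and bounds on the moments

Given a decreasing $\tilde f$, let $f$ solve the linear equation (4) with $Y$ built from $\tilde f$. This equation has the form $\partial_tf=G(1-f)-G'f$, where $G\ge0$ decreases in $x$ and $G'\ge0$ increases. Thus $f$ stays in $[0,1]$ and decreases in $x$.

For even $n\ge6$, Eq. (5) gives

$$\dot\mu_n=\Big\langle\mathbb E\Big[\frac{Y^{n+2}}{(n+1)(n+2)}-a_nX_1^{n+2}+\frac n{n+1}X_1^{n+1}Y-\frac12X_1^nY^2\Big]\Big\rangle_1, \tag{B1}$$

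with $a_n=n/(2n+4)$. The three pure powers in $Y^{n+2}$ have total coefficient $3/[(n+1)(n+2)]\le a_n/7$.

If $\tilde\mu_n\le R$, each mixed term contains at most one moment of order above $n$, and that order is $n+1$. Young's inequality then gives

$$\dot\mu_n+\tfrac12a_n\mu_{n+2}\le\tfrac14a_n\mathcal P\tilde\mu_{n+2}+C_R .$$

Take $R=2\sup\mu_n(0)+2$ and $\tau\le1/C_R$. The set defined on $[0,\tau]$ by $\mu_n\le R$ and $\int_0^\tau\mu_{n+2}\,dt\le2R/a_n$ is then mapped into itself.

To compare two solutions, put $g=f-1_{x<0}$ and $\nu=\frac12\langle\mathbb E(Y-x)^2\rangle_1$. Equation (4) becomes

$$\partial_tg=\langle\mathbb E\,\Phi(Y,x)\rangle_1-\nu g,\qquad\Phi=\tfrac12\operatorname{sgn}(x)\,(|Y|-|x|)_+^2\,1_{xY>0}. \tag{B2}$$

Change the laws of $X_2,X_3,X_4$ one at a time. A change $\tilde\delta$ of a distribution changes $\mathbb E\varphi(X)$ by $\int\varphi'\tilde\delta\,dy$. We also have

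$$\int(1+x^4)\,|\partial_Y\Phi|\,dx=\frac{Y^2}2+\frac{Y^6}{30}.$$

At large $|y|$ the three changes therefore contribute $y^6/10$, which is one fifth of the leading term of $\nu_\infty(y)(1+y^4)$. All other contributions, including the change of $\nu$, have lower degree in $y$, and their coefficients are bounded by sixth moments. The difference $\delta$ of the two solutions thus obeys

$$\partial_t\|\delta\|+\|\nu\delta\|\le\tfrac14\mathcal P\|\nu_\infty\tilde\delta\|+C\,\mathcal P|\tilde\delta|_0, \tag{B3}$$

where $\nu$ may be taken from either solution.

Since $\nu\ge\frac34\nu_\infty-C$, the map is a contraction for small $\tau$ in the norm

$$\sup\,\max\Big\{\sup_{t\le\tau}\|\delta\|,\ \tfrac34\int_0^\tau\|\nu_\infty\delta\|\,dt\Big\}.$$

The invariant set is closed by Fatou's lemma. This proves local existence and uniqueness.

For global bounds, average (B1) over $\zeta_1$ and put $2r=n+2$. Every mixed monomial of degree $2r$ is at most

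$$\eta\sum_iX_i^{2r}+C_\eta\sum_{i<j}|X_iX_j|^r .$$

With $u=\mathbb E|X|^r$, each term of the last sum has average at most $3\,\overline{u\mathcal Pu}$. Now $\overline{u^2}\le\overline{\mu_{2r}}$. Hölder's inequality and $\overline{\mu_2}=1/3$ give $\bar u^2\le C\,\overline{\mu_{2r}}^{\,(r-2)/(r-1)}$. Lemma 1 therefore absorbs all the mixed terms:

$$\frac{d}{dt}\overline{\mu_n}\le-\tfrac12a_n\,\overline{\mu_{n+2}}+C .$$

For small $\gamma>0$ this bounds $\int_0^te^{-\gamma(t-s)}\overline{\mu_{n+2}}\,ds$ uniformly in $t$.

Pointwise in $\zeta$, Young's inequality in (B1) gives $\dot\mu_n+\mu_{n+2}/8\le C\,\mathcal P\mu_{n+2}$. Lemma 2 with $u=\mu_n$ and $v=(1+\mu_{n+2})/8$ now bounds $\sup\mu_n$ uniformly in time. The solution is therefore global, and all its moments are bounded.

From now on $\delta=f-f_\infty$. Hölder's inequality gives

$$|\delta|_n\le C_{n,\vartheta}\,|\delta|_0^{\vartheta}\qquad\text{for all }n\text{ and }0<\vartheta<1. \tag{B4}$$

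Initially we may write $X=Aq+T\xi$ and $X_\infty=T_\infty\xi$ with the same random variable $\xi$. Since $T_\infty-T\le CA$, this gives $\sup\|\delta(0)\|\le CA$. Applying Lemma 2 to (B3) with $\nu=\nu_\infty$, we find for $d(t)=\sup|\delta(t)|_0$ that

$$d(t)\le C_\vartheta\Big[Ae^{-t/4}+\int_0^te^{-(t-s)/4}\big(\overline{|\delta|_0}\big)^{\vartheta}ds\Big]. \tag{B5}$$

### 3. Approach to equilibrium

Let $\Sigma=-\overline{\int[f\ln f+(1-f)\ln(1-f)]\,dx}$ be the entropy. The usual symmetrization, together with $(F-F')\ln(F/F')\ge4(\sqrt F-\sqrt{F'})^2$, gives

$$\dot\Sigma\ge\langle J\rangle,\qquad J=\int d^4x\,\delta(\Delta x)\big(\sqrt F-\sqrt{F'}\big)^2 . \tag{B6}$$

The symmetrization is legitimate also for $T=0$. The negative parts of $G(1-f)\ln\frac{1-f}f$ and $G'f\ln\frac f{1-f}$ are bounded by the integrable function $C(1+x^2)|g|^{1/2}$. Truncating the logarithm, and using that $\Sigma$ is bounded, shows that the positive parts are integrable too.

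We next find the zeros of $J$. Suppose that four decreasing functions give $J=0$. Integrating $F=F'$ over three energies gives $f_1(x)\,\mathbb E(Y-x)^2=\mathbb E(Y-x)_+^2$.

Let $[\alpha_i,\alpha_i']$ be the smallest interval carrying $X_i$. The last identity implies

$$\alpha_1=\alpha_3+\alpha_4-\alpha_2',\qquad\alpha_1'=\alpha_3'+\alpha_4'-\alpha_2,$$

and similar relations hold for the other particles. There are two cases.

- If all endpoints are finite, each length is the sum of the other three. All lengths then vanish, and the $f_i$ are steps with $\Delta\mu_1=0$.
- If one endpoint is infinite, the relations make all of them infinite. The $f_i$ are then continuous with values in $(0,1)$, and $\Delta\ln[(1-f)/f]=0$ whenever $\Delta x=0$. By Cauchy's functional equation these logarithms are affine, with a common slope.

In both cases the $f_i$ are Fermi functions with a common temperature and $\Delta\mu_1=0$.

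Let $v_i$ be the variance of $X_i$. Let $\rho_1$ be the $L^1$ distance between $f_1$ and the Fermi function with the same mean and variance. Decreasing functions that obey our moment bounds form a compact subset of $L^1$ after subtraction of $1_{x<0}$, by Helly's theorem. On this set $\rho_1$, the means and the variances are continuous, and $J$ is lower semicontinuous. Hence, for every $\eta>0$,

$$\rho_1+(\Delta\mu_1)^2+(v_1-v_2)^2+2(v_1-v_3)^2\le\eta+C_\eta J .$$

By (7), the mean $\mu_1$ has the angular symmetry of the even sector of Section III, and the variance $v$ has that of the odd sector. The bounds found there give

$$\langle(\Delta\mu_1)^2\rangle=4\,\overline{\mu_1(1-\Lambda_+)\mu_1}\ge\tfrac45\beta\,\overline{\mu_1^2},$$

$$\langle(v_1-v_2)^2+2(v_1-v_3)^2\rangle=2\,\overline{v(3-\Lambda_-)v}\ge\tfrac{12}5\,\overline{(v-\bar v)^2}.$$

Also $\bar v=1/3-\overline{\mu_1^2}$. A small value of $\langle J\rangle$ therefore forces $\overline{|\delta|_0}$ to be small, uniformly in $A$. It also forces $\Sigma_\infty-\Sigma$ to be small, since this difference is at most $C\,\overline{\int|\delta|^{1/2}dx}$.

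By energy conservation, $\Sigma_\infty-\Sigma$ is the relative entropy with respect to $f_\infty$. It is nonincreasing and at least $2\,\overline{\int\delta^2dx}$. By (B6), every interval $[0,t]$ contains a time at which $\langle J\rangle\le\Sigma_\infty/t$. It follows that $\overline{|\delta|_0}\to0$. Equation (B5) then gives

$$d(t)\to0\quad\text{uniformly in }A. \tag{B7}$$

### 4. The rate

Let $\mathcal E$ be the space of functions with the symmetry (7) and norm $\|\delta\|_{\mathcal E}=\big(\overline{\|\delta\|^2}\big)^{1/2}$. Split $\mathcal L=\mathcal A+\mathcal B$, where $\mathcal A$ is the part of the integral in (11) with $|y|\le R$.

For $|y|\le R$ one has $K\le C(1+|x|)e^{-\pi|x|}$. Thus $\mathcal A$ maps $\mathcal E$ boundedly into $\mathcal H$, whose symmetric part embeds in $\mathcal E$.

For large $R$, the estimate that led to (B3) shows that the evolution generated by $\mathcal B$ obeys

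$$\partial_t\|\delta\|+\|\nu_\infty\delta\|\le\tfrac14\mathcal P\|\nu_\infty\delta\|.$$

With $V=\int_0^te^{s/4}\|\nu_\infty\delta\|\,ds$ this gives $e^{t/4}\|\delta(t)\|+V/2\le\|\delta(0)\|+\mathcal PV/4$. Taking $L^2$ norms in $\zeta$, we obtain $\|e^{t\mathcal B}\|_{\mathcal E\to\mathcal E}\le2e^{-t/4}$.

The projection $\Pi$ on the zero modes is given by the conserved quantities, so it is bounded on $\mathcal E$. If $\Pi\delta=0$, Duhamel's formula reads

$$e^{t\mathcal L}\delta=(1-\Pi)e^{t\mathcal B}\delta+\int_0^te^{(t-s)\mathcal L}(1-\Pi)\mathcal Ae^{s\mathcal B}\delta\,ds .$$

Inside the integral the semigroup acts on $\mathcal H$, where Section III applies. Since $\Gamma<1/4$,

$$\|e^{t\mathcal L}\delta\|_{\mathcal E}\le Ce^{-\Gamma t}\|\delta\|_{\mathcal E}. \tag{B8}$$

By the spectral theorem and dominated convergence, the same formula shows that

$$\ell(\delta)=\lim_{t\to\infty}e^{\Gamma t}\,\overline{q\int e^{t\mathcal L}\delta\,dx}$$

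exists and is a bounded linear functional.

The full equation is $\partial_t\delta=\mathcal L\delta+\mathcal N(\delta)$, with $\Pi\delta=\Pi\mathcal N=0$. The remainder $\mathcal N$ is a sum of bilinear and trilinear terms. In (B2) we have $\int(1+x^4)|\partial_Y^2\Phi|\,dx=|Y|+|Y|^5/5$, and the trilinear part of $\Phi$ is a plain convolution. Hence

$$\|\mathcal N\|\le C(1+\sup\|\delta\|)\sum_{i\ne j}\big\langle|\delta_i|_5\,\|\delta_j\|\big\rangle_1 . \tag{B9}$$

Using (B4) with $\vartheta=3/4$ gives $\|\mathcal N\|_{\mathcal E}\le Cd^{1/2}\|\delta\|_{\mathcal E}$. Duhamel's formula, (B8) and Gronwall's inequality now yield

$$\|\delta(t)\|_{\mathcal E}\le CA\exp\Big(-\Gamma t+C\int_0^td^{1/2}ds\Big). \tag{B10}$$

By (B7), the right side is at most $CAe^{-\Gamma t/2}$. By (B5), $d$ then decays exponentially, so the integral in (B10) is bounded uniformly in $t$ and $A$. Hence

$$\|\delta(t)\|_{\mathcal E}\le CAe^{-\Gamma t}.$$

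The expression (8) for $\dot Q$ involves moments of order at most three and vanishes at $f_\infty$. Thus $|\dot Q|\le C\|\delta\|_{\mathcal E}$, and (i) is proved.

Dominated convergence also gives the limit in (ii):

$$AZ=\ell(\delta(0))+\int_0^\infty e^{\Gamma t}\,\ell(\mathcal N)\,dt . \tag{B11}$$

### 5. Analyticity of $Z$

Put $\gamma=3\Gamma/4$. Consider complex functions of $(\zeta,x,t)$ that have the symmetry (7) and are annihilated by $\Pi$. Define two Banach spaces by the norms

$$\|\delta\|_{\mathcal X}=\sup\Big[\sup_te^{\gamma t}\|\delta\|+\int_0^\infty e^{\gamma t}\|\nu_\infty\delta\|\,dt\Big],\qquad\|h\|_{\mathcal Y}^2=\sup\int_0^\infty e^{3\gamma t}\|h\|^2dt .$$

Our solution belongs to $\mathcal X$, by (B4) and (B5) with $\vartheta$ close to 1. Since $|\delta|_5^2\le C\|\delta\|\,\|\nu_\infty\delta\|$, Eq. (B9) shows that $\mathcal N:\mathcal X\to\mathcal Y$ is a bounded polynomial map.

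If $\partial_t\delta=\mathcal L\delta+h$ and $h$ is supported in a time interval $I$, then

$$\|\delta\|_{\mathcal X}\le C\sup\|\delta(0)\|+C\Big(\int_Ie^{-\Gamma t/4}dt\Big)^{1/2}\|h\|_{\mathcal Y}. \tag{B12}$$

To see this, note first that (B8) and the Cauchy–Schwarz inequality bound $e^{\Gamma t}\|\delta\|_{\mathcal E}$ by the right side. Next, the linear form of (B3), with $\|h\|$ added, bounds the $\zeta$ average of $\int e^{\gamma t}\|\nu_\infty\delta\|\,dt$. Finally, the iteration in Lemma 2 converts this average into a supremum.

Let $\mathcal Sh$ be the solution with $\delta(0)=0$. The nonlinear problem is the following equation in $\mathcal Y$:

$$h=\mathcal N\big(e^{t\mathcal L}\delta(0)+\mathcal Sh\big).$$

The derivative $\mathcal M$ of its right side with respect to $h$ is causal. By (B12), the time axis can be divided into finitely many intervals such that $\mathcal M$ is block triangular, with diagonal blocks of norm below $1/2$. Hence $1-\mathcal M$ is invertible. Applied to the difference of two solutions, the same argument gives uniqueness in $\mathcal Y$.

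With $\pi T=\sqrt{1-3A^2}$, the initial condition is analytic in $A$ for $|A|<1/\sqrt3$. The analytic implicit function theorem makes $h$ analytic in $A$, and therefore also the expression (B11).

Near $A=0$ we have $\delta(0)=-Aq\,\partial_xf_\infty+O(A^2)$ and $h=O(A^2)$. In the representation (12) the first-order term is proportional to $q\operatorname{sech}k$. The ground state is $q\operatorname{sech}^sk$, with $s(s+1)=2\lambda_Q$. Their normalized squared overlap is

$$Z(0)=\frac{\big(\int\operatorname{sech}^{1+s}k\,dk\big)^2}{2\int\operatorname{sech}^{2s}k\,dk}>0 .$$

This completes the proof. ∎

## References

[1] D. Guéry-Odelin, F. Zambelli, J. Dalibard and S. Stringari, Phys. Rev. A **60**, 4851 (1999).

[2] L. Vichi, J. Low Temp. Phys. **121**, 177 (2000); cond-mat/0006305.

[3] P. Massignan, G. M. Bruun and H. Smith, Phys. Rev. A **71**, 033607 (2005).

[4] S. Riedl *et al.*, Phys. Rev. A **78**, 053609 (2008).

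[5] T. Lepers, D. Davesne, S. Chiacchiera and M. Urban, Phys. Rev. A **82**, 023609 (2010).

[6] S. Chiacchiera, T. Lepers, D. Davesne and M. Urban, Phys. Rev. A **84**, 043634 (2011).

[7] G. A. Brooker and J. Sykes, Phys. Rev. Lett. **21**, 279 (1968); H. Højgaard Jensen, H. Smith and J. W. Wilkins, Phys. Lett. A **27**, 532 (1968).

[8] V. V. Kabanov and A. S. Alexandrov, Phys. Rev. B **78**, 174514 (2008).

[9] C. J. Pethick and A. Schwenk, Phys. Rev. C **80**, 055805 (2009).

[10] P.-L. Taillat and H. Kurkjian, arXiv:2607.07041.

[11] B. DeMarco and D. S. Jin, Phys. Rev. Lett. **88**, 040405 (2002).

[12] G. Bertsch, Z. Phys. A **289**, 103 (1978).

[13] S. Gupta, Z. Hadzibabic, J. R. Anglin and W. Ketterle, Phys. Rev. Lett. **92**, 100401 (2004).

[14] B. Jackson, P. Pedri and S. Stringari, Europhys. Lett. **67**, 524 (2004).

[15] T. Borsoni and B. Lods, arXiv:2402.06807.

[16] B. Anwasia and D. Arsénio, arXiv:2510.10897.

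[17] A. A. Abrikosov and I. M. Khalatnikov, Rep. Prog. Phys. **22**, 329 (1959).

[18] A. Ya. Povzner, Mat. Sb. **58**, 65 (1962).

[19] M. P. Gualdani, S. Mischler and C. Mouhot, Mém. Soc. Math. Fr. **153** (2017).
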